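\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.35cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\B}{\mathcal B}
\newcommand{\Ran}{\mathcal R}
\newcommand{\Ker}{\mathcal N}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\step}[2]{\par\medskip\noindent\textit{Step #1.} #2\par\smallskip}
\setlist[enumerate]{leftmargin=3em,itemsep=.3em,topsep=.4em}
\title{On West's problem and compact perturbations\\ of operators on Banach spaces}
\author{Claude}
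\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
West's problem asks whether a Riesz operator on a Banach space $X$ is the sum of a compact operator and a quasinilpotent operator. We prove that it is whenever $X$ or $X^*$ contains $\ell_\infty^n$ uniformly, or $X$ is K-convex. Together with the recent cotype--cotype theorem, this gives a positive answer on every Banach space with the approximation property. We also extend the Hilbert-space theorems of Stampfli and Apostol to all K-convex spaces: every operator $T$ on such a space has a compact perturbation $T+K$ such that $T+K-z$ is injective or surjective whenever $T-z$ is semi-Fredholm. In particular, the spectrum of $T+K$ is the Weyl spectrum of $T$. Finally, the compact perturbations of pseudo-B-Fredholm and pseudo-B-Weyl operators are characterized.
\end{abstract}

\section{Introduction and preliminaries}
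Throughout, $X$ is an infinite-dimensional complex Banach space, $X^*$ is its dual, and $\B(X)$ is the algebra of bounded operators on $X$. The nullity and deficiency of $S\in\B(X)$ are the dimension of its kernel $\Ker(S)$ and the codimension of its range $\Ran(S)$. We write $r(T)$ for the spectral radius of $T$. The sets $\sigma_{\rm sf}(T)$, $\sigma_{\rm e}(T)$ and $\sigma_{\rm w}(T)$ consist of those $z\in\C$ for which $T-z$ fails to be semi-Fredholm, Fredholm and Weyl (Fredholm of index zero), respectively. They are nonempty, compact and unchanged by compact perturbations. We call $T$ a Riesz operator if $\sigma_{\rm e}(T)=\{0\}$, and approximable if it is a norm limit of finite-rank operators.

An operator $S$ is semi-regular if $\Ran(S)$ is closed and $\Ker(S)\subseteq\Ran(S^n)$ for all $n$. The direct sum of a quasinilpotent operator with a semi-regular, Fredholm or Weyl operator is called pseudo-Fredholm, pseudo-B-Fredholm or pseudo-B-Weyl, respectively. Aznay and Chabbabi \cite{AC} characterized the last two classes on Banach spaces, and the first on Hilbert spaces, through the analytic core and the quasinilpotent part. They also showed that an uncomplemented kernel can destroy the Hilbert-space criterion. Here we ask how much of the Hilbert-space decomposition theory survives on Banach spaces when a compact perturbation is allowed.

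The first case of this question is a problem of West. In 1966 he proved that a Riesz operator on a Hilbert space is the sum of a compact operator and a quasinilpotent operator \cite{West}, and the Banach-space case was left open. Answering a question of Salinas, Stampfli \cite{Stampfli} showed that every Hilbert-space operator $T$ has a compact perturbation with spectrum $\sigma_{\rm w}(T)$. Apostol \cite{Apostol} then showed that one compact perturbation can make $T-z$ injective or surjective at every semi-Fredholm point.

Davidson and Herrero \cite{DH} carried this circle of ideas over to spaces with a finite-dimensional $p$-block decomposition, such as $c_0$ and $\ell_p$, $1\le p<\infty$. Zhong \cite{Zhong1,Zhong2} obtained the West decomposition on K-convex (equivalently, B-convex) spaces and on Tsirelson's space; see also \cite{SuZhong}. In all these spaces, every infinite-dimensional subspace contains large copies of some $\ell_p^n$ which are well complemented in the whole space. This fails in $C[0,1]$, $L_1[0,1]$ and $\ell_\infty$, where, to our knowledge, West's problem was open.

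We prove that every Riesz operator $T$ has an approximable perturbation $K$ with
\[
 \sigma(T+K)=\{0\},\qquad \|K\|\le C_X\,r(T)+\eps,
\]
provided that $X$ or $X^*$ contains $\ell_\infty^n$ uniformly, or that $X$ is K-convex. This covers all Banach lattices and all $C^*$-algebras. By the cotype--cotype theorem \cite{OpenAI}, it also covers \emph{every Banach space with the approximation property}, and in particular every space with a basis. The preprint \cite{OpenAI} is used only for the statements which mention the approximation property.

We then prove the theorems of Stampfli and Apostol for \emph{arbitrary operators on arbitrary K-convex spaces}, hence on all uniformly convex spaces. Here eigenvalues must be removed near many boundary points at once, and the perturbations used at different points cannot be placed in orthogonal or disjoint subspaces. We show that their norms can be made to add in quadrature. The total is then controlled by the area of a thin collar around $\sigma_{\rm sf}(T)$.

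The idea of absorbing eigenvalues into a long finite shift on a complemented $\ell_p^n$ is due to Davidson and Herrero \cite{DH}. We also use James's blocking argument \cite{James}, Milman's proof of Dvoretzky's theorem, and an extremal choice of weights of the kind introduced by John and Lozanovskii.

We rely on three known results. For the first two see \cite{Kato,Muller}; the third is due to Figiel and Tomczak-Jaegermann \cite{FT} and Pisier \cite{Pisier82}, see also \cite[Chapter~19]{DJT}.
\begin{enumerate}[label=(P\arabic*)]
\item If $S$ is semi-Fredholm, then $X=X_1\oplus M$ with closed invariant summands, where $\dim M<\infty$, $S|_M$ is nilpotent, and the nullity and deficiency of $S|_{X_1}-z$ are constant in a neighborhood of $0$. On each component of $\C\setminus\sigma_{\rm sf}(T)$, the minimum of the nullity and deficiency of $T-z$ is constant outside a discrete subset, on which it is larger.
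\item If $S$ is not upper semi-Fredholm and $\eps>0$, then $\|S|_Y\|\le\eps$ for some closed infinite-dimensional subspace $Y$.
\item If $X$ is K-convex, that is, if it does not contain $\ell_1^n$ uniformly, then there is a constant $C_0$ with the following property. For every $N$ there is $N'$ such that each $N'$-dimensional subspace of $X$ contains a subspace which is $2$-isomorphic to $\ell_2^N$ and is the range of a projection on $X$ of norm at most $C_0$.
\end{enumerate}

For $S\in\B(X)$ put
\[
 j(S)=\inf_{\|x\|=1}\|Sx\|,\qquad m(S)=\max\{j(S),j(S^*)\}.
\]
Then $m(S)>0$ exactly when $S$ is bounded below or surjective. Moreover, $m(S^*)=m(S)$, the function $m$ is $1$-Lipschitz, and
\begin{equation}\label{eq:mW}
 m(SW)\ge(1-\|W-I\|)\,m(S),\qquad m(WS)\ge(1-\|W-I\|)\,m(S).
\end{equation}
Once $T$ is fixed, we write
\[
 d(z)=\operatorname{dist}(z,\sigma_{\rm sf}(T)),\qquad
 \Omega_\rho=\{z:d(z)\ge\rho\},\qquad
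 s(T)=\{z:d(z)>0,\ m(T-z)=0\}.
\]
The open disc with center $\mu$ and radius $\delta$ is $D(\mu,\delta)$, and $|x|$ is the Euclidean norm of $x$.

Section~2 gives a sufficient condition, valid on any Banach space, for the existence of a compact $K$ with $s(T+K)=\emptyset$. It is verified for Riesz operators in Section~3, and for all operators on K-convex spaces in Section~4. Section~5 returns to pseudo-B-Fredholm and pseudo-B-Weyl operators.

\section{A sufficient condition for the existence of a compact correction}

We start with a matrix lemma, based on the primary factors of Weierstrass. For a matrix $A$, let $\|A\|_{(1)}$ be the sum of the moduli of its entries.

\begin{lemma}\label{lem:matrix}
Let $|\lambda|<1$ and $\eps,\eta>0$. Define $Z_0$ on $\operatorname{span}\{e_0,\dots,e_n\}$ by
\[
 Z_0e_0=\lambda e_0,\qquad Z_0e_j=e_{j+1}\quad(1\le j<n),\qquad Z_0e_n=0.
\]
For all large $n$ there is a matrix $Z$ with $\|Z-Z_0\|_{(1)}<\eps$ and $r(Z)<\eta$.
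\end{lemma}
\begin{proof}
For an integer $q\ge2$ put $g(w)=\exp\bigl(-\sum_{j=1}^{q-1}(\lambda w)^j/j\bigr)$. Near $w=0$,
\[
 \frac{g(w)}{1-\lambda w}=\exp\Bigl(\sum_{j\ge q}\frac{(\lambda w)^j}{j}\Bigr)=1+\sum_{j\ge1}d_jw^j,
 \qquad
 \sum_{j\ge1}|d_j|\le\theta:=\exp\Bigl(\sum_{j\ge q}\frac{|\lambda|^j}{j}\Bigr)-1.
\]
Fix $q$ so that $\theta+2\sqrt\theta<\eps$. Choose $\beta$ with $\beta^2=-\lambda d_n$ and set
\[
 Ze_0=\lambda e_0+\beta e_1,\qquad Ze_j=e_{j+1}-d_je_1\quad(1\le j<n),\qquad Ze_n=\beta e_0-d_ne_1 .
\]
Then $\|Z-Z_0\|_{(1)}<\eps$. Expanding the determinant over cycles, we find
\[
 \det(I-wZ)=(1-\lambda w)\Bigl(1+\sum_{j=1}^nd_jw^j\Bigr)-\beta^2w^{n+1}.
\]
The right side is the Taylor polynomial of degree $n$ of $g$. Since $g$ is entire and has no zeros, this polynomial has no zeros in $|w|\le1/\eta$ when $n$ is large. Thus $r(Z)<\eta$.
\end{proof}

Let $T\in\B(X)$ and $\mu_1,\dots,\mu_k\in\sigma_{\rm sf}(T)$, with repetitions allowed. We say that the family of discs $D(\mu_i,\delta_i)$ has \emph{cost at most $c$} for $T$ if there are $p\in[1,\infty]$ and $b>0$ with the following property. For every $N\ge1$ and $\eps>0$ there are operators $u_i:\ell_p^N\to X$ and $v_i:X\to\ell_p^N$, of norm at most $b$, such that
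\begin{enumerate}[label=(\alph*)]
\item $\|v_iu_i-I\|\le\eps$ for all $i$, and $\|v_iu_j\|\le\eps$ for $i\ne j$;
\item either $\|(T-\mu_i)u_i\|\le\eps$ for all $i$, or $\|v_i(T-\mu_i)\|\le\eps$ for all $i$;
\item $\|\sum_iu_iA_iv_i\|\le c$ whenever $A_i\in\B(\ell_p^N)$ and $\|A_i\|\le\delta_i$.
\end{enumerate}

\begin{lemma}\label{lem:far}
If $F\in\B(X)$ has finite rank, the operators above can be chosen to satisfy also $\|Fu_i\|\le\eps$ and $\|v_iF\|\le\eps$. Hence the family has cost at most $c$ for $T+F$.
\end{lemma}
\begin{proof}
Take $u_i,v_i$ for a larger integer $N'$. The points $(Fu_ie_a,\,e_a^*v_iF)_{i\le k}$, $1\le a\le N'$, lie in a fixed bounded subset of a finite-dimensional space. For $N'$ large, there are therefore distinct indices $a_1,a'_1,\dots,a_N,a'_N$ for which all components of these points differ by at most $\eps/N$. With $p'$ conjugate to $p$, define contractions $\iota:\ell_p^N\to\ell_p^{N'}$ and $\pi:\ell_p^{N'}\to\ell_p^N$ by
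\[
 \iota e_l=2^{-1/p}(e_{a_l}-e_{a'_l}),\qquad (\pi x)_l=2^{-1/p'}(x_{a_l}-x_{a'_l}).
\]
Since $\pi\iota=I$, the operators $u_i\iota$ and $\pi v_i$ satisfy (a)--(c). They also satisfy the two new inequalities.
\end{proof}

The next proposition removes finitely many points of $s(T)$. Its estimate \eqref{eq:keep} is what allows the operation to be repeated infinitely often.

\begin{proposition}\label{prop:step}
Let $\rho>0$ and $\Lambda=s(T)\cap\Omega_\rho$. Suppose that every point of $\Lambda$ is isolated in $s(T)$, and that $\Lambda$ is covered by a family of discs of cost at most $c$. Then for each $\eps>0$ there is a finite-rank operator $K$ such that $\|K\|\le c+\eps$, $s(T+K)\cap\Omega_\rho=\emptyset$, and
\begin{equation}\label{eq:keep}
 m(T+K-z)\ge\Bigl(1-\frac{c}{d(z)}\Bigr)m(T-z)-\eps,\qquad z\in\Omega_\rho .
\end{equation}
\end{proposition}
\begin{proof}
\step{1}{We split off the points of $\Lambda$.}
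The set $\Lambda$ is compact and discrete, hence finite, and we may assume that it is nonempty. Apply (P1) at its points one after another, each time inside the summand $X_1$ left by the preceding application. We obtain a finite-rank projection $P$ commuting with $T$ such that, with $M=\Ran(P)$ and $T_1=T|_{\Ker(P)}$,
\[
 \sigma(T|_M)=\Lambda,\qquad T_1-z\ \text{ is bounded below or surjective for every }z\in\Omega_\rho .
\]
Here we used that the points of $\Lambda$ are isolated in $s(T)$. Fix a basis $x_1,\dots,x_q$ of $M$ in which $T|_M$ is triangular, with diagonal $\lambda_1,\dots,\lambda_q$. For each $l$ choose $i(l)$ with $\lambda_l\in D(\mu_{i(l)},\delta_{i(l)})$.

\step{2}{We define the perturbation.}
Let $N=qn$, and let $E$ be the direct sum of $k$ copies of $\ell_p^N$. To each $l$ assign $n$ consecutive basis vectors of the copy $i(l)$, using disjoint sets for different $l$. Let $S_i$ be the contraction on the $i$th copy which acts as the truncated shift on each assigned set and vanishes on the other basis vectors. On $E\oplus M$ put
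\[
 \Delta=\Bigl(\bigoplus_i\mu_iI\Bigr)\oplus T|_M,\qquad
 Z_0=\Bigl(\bigoplus_i(\mu_iI+\delta_iS_i)\Bigr)\oplus T|_M .
\]
Group $x_l$ with the vectors assigned to $l$. Then $Z_0$ is block triangular. Its $l$th diagonal block is $\mu_{i(l)}I$ plus $\delta_{i(l)}$ times the matrix of Lemma~\ref{lem:matrix} for $\lambda=(\lambda_l-\mu_{i(l)})/\delta_{i(l)}$. The unassigned vectors give diagonal entries $\mu_i$.

Let $b_1$ be a common bound for $b$, the norms of the $x_l$, and the norms of their coordinate functionals composed with $P$. It does not depend on $n$. Applying Lemma~\ref{lem:matrix} to each block, we fix $n$ and an operator $Z$ on $E\oplus M$ such that
\[
 \|Z-Z_0\|_{(1)}\le\frac{\eps}{2b_1^2},\qquad \sigma(Z)\cap\Omega_\rho=\emptyset .
\]

With $N$ and $Z$ now fixed, take $u_{i,\nu},v_{i,\nu}$ as in Lemma~\ref{lem:far}, for $F=P$ and with $1/\nu$ in place of $\eps$. Passing to a subsequence, we may assume that the same alternative in (b) holds for all $\nu$. Define $U_\nu:E\oplus M\to X$, $V_\nu:X\to E\oplus M$ and $K_\nu\in\B(X)$ by
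\[
 U_\nu((\xi_i),x)=\sum_iu_{i,\nu}\xi_i+x,\qquad V_\nu x=((v_{i,\nu}x),Px),\qquad K_\nu=U_\nu(Z-\Delta)V_\nu .
\]
These sequences are bounded, and $V_\nu U_\nu\to I$. Moreover,
\begin{equation}\label{eq:main}
 \Bigl\|K_\nu-\sum_i\delta_iu_{i,\nu}S_iv_{i,\nu}\Bigr\|=\|U_\nu(Z-Z_0)V_\nu\|\le\frac\eps2 .
\end{equation}
By (c), $\|K_\nu\|\le c+\eps$. We shall take $K=K_\nu$ with $\nu$ large.

In Steps 3 and 4 we assume the first alternative in (b). Under the second, the same arguments apply to $T^*$, $P^*$, $V_\nu^*$ and $U_\nu^*$ in place of $T$, $P$, $U_\nu$ and $V_\nu$, and give the same conclusions because $m(S^*)=m(S)$. Thus $TU_\nu-U_\nu\Delta\to0$, and consequently
\begin{equation}\label{eq:inter}
 (T+K_\nu)U_\nu-U_\nu Z\longrightarrow0 .
\end{equation}

\step{3}{We show that $s(T+K_\nu)\cap\Omega_\rho=\emptyset$ for large $\nu$.}
Otherwise, since the $K_\nu$ are bounded, there is $z\in\Omega_\rho$ such that $m(T+K_\nu-z)\to0$ along a subsequence. Note that $Z-z$ is invertible and that $z\ne\mu_i$ for all $i$.

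Suppose first that $T_1-z$ is bounded below. Take unit vectors $y_\nu$ with $(T+K_\nu-z)y_\nu\to0$. Since $(T-z)u_{i,\nu}=(\mu_i-z)u_{i,\nu}+o(1)$, the form of $K_\nu$ gives a bounded sequence $\zeta_\nu\in E$ with
\[
 \operatorname{dist}\bigl((T-z)(y_\nu-U_\nu\zeta_\nu),M\bigr)\longrightarrow0 .
\]
Applying $I-P$ and the lower bound for $T_1-z$, we get $(I-P)(y_\nu-U_\nu\zeta_\nu)\to0$. Hence $y_\nu=U_\nu\xi_\nu+o(1)$ with $\xi_\nu$ bounded in $E\oplus M$. By \eqref{eq:inter}, $U_\nu(Z-z)\xi_\nu\to0$. Applying $V_\nu$ gives $\xi_\nu\to0$, which contradicts $\|y_\nu\|=1$.

Suppose next that $T_1-z$ is surjective. Take $f_\nu\in X^*$ of norm one with $f_\nu(T+K_\nu-z)\to0$. By \eqref{eq:inter}, $f_\nu U_\nu(Z-z)\to0$, so $f_\nu U_\nu\to0$. In particular, $f_\nu|_M\to0$ and $f_\nu K_\nu\to0$. Then $f_\nu(T-z)\to0$, and the surjectivity of $T_1-z$ gives $f_\nu|_{\Ker(P)}\to0$. Thus $f_\nu\to0$, again a contradiction.

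\step{4}{We prove \eqref{eq:keep}.}
For $z\in\Omega_\rho$ put
\[
 W_\nu(z)=I+\sum_i\frac{\delta_i}{\mu_i-z}\,u_{i,\nu}S_iv_{i,\nu}.
\]
By (c), $\|W_\nu(z)-I\|\le c/d(z)$. By (b),
\[
 (T-z)W_\nu(z)=T-z+\sum_i\delta_iu_{i,\nu}S_iv_{i,\nu}+o(1)
\]
uniformly on $\Omega_\rho$. In view of \eqref{eq:main}, the left side is within $\eps$ of $T+K_\nu-z$ for large $\nu$. Now \eqref{eq:mW} gives \eqref{eq:keep}.
\end{proof}

\begin{theorem}\label{th:suff}
Let $T\in\B(X)$, let $\rho_n$ decrease to $0$, and let $c_n>0$ satisfy $\sum_nc_n<\infty$. Assume that
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item $s(T)\cap\Omega_{\rho_1}=\emptyset$;
\item for every $n$, each finite subset of $\{z:0<d(z)<\rho_n\}$ is covered by a family of discs of cost at most $c_n$ for $T$.
\end{enumerate}
Then for every $\eps>0$ there is an approximable operator $K$ with
\[
 s(T+K)=\emptyset,\qquad \|K\|\le\sum_nc_n+\eps .
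\]
\end{theorem}
\begin{proof}
We construct finite-rank perturbations $T_n$ of $T$ with $s(T_n)\cap\Omega_{\rho_n}=\emptyset$, beginning with $T$ itself for $n=1$. Suppose that $T_n$ is given. The function $m(T_n-z)$ is continuous and tends to infinity with $z$, so its infimum $a_n$ over $\Omega_{\rho_n}$ is positive. Put $\eps_n=2^{-n-1}\min\{\eps,a_n\}$.

Only finitely many components of $\C\setminus\sigma_{\rm sf}(T)$ meet $\Omega_{\rho_{n+1}}$, since each of them contains a disc of radius $\rho_{n+1}$ and all but one lie in a fixed bounded set. Choose a point in each. If $S$ is semi-Fredholm with nonzero nullity and deficiency, take $x\notin\Ran(S)$ and $f\in X^*$ not vanishing on $\Ker(S)$. The operator $S+f(\cdot)x$ has kernel $\Ker(S)\cap\Ker(f)$ and range $\Ran(S)+\C x$, and $x$ may be arbitrarily small. Repeating this operation, and using the continuity of $m$, we find a finite-rank $F$ with $\|F\|<\eps_n$ such that none of the chosen points lies in $s(T_n+F)$.

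By (P1), every point of $\Lambda=s(T_n+F)\cap\Omega_{\rho_{n+1}}$ is isolated in $s(T_n+F)$, and so $\Lambda$ is finite. Since $\|F\|<a_n$, it lies in $\{0<d<\rho_n\}$. By (C2) and Lemma~\ref{lem:far}, Proposition~\ref{prop:step} applies to $T_n+F$ with $\rho_{n+1}$, $c_n$ and $\eps_n$. It gives $T_{n+1}$ with $\|T_{n+1}-T_n\|\le c_n+2\eps_n$ and
\begin{equation}\label{eq:product}
 m(T_{n+1}-z)\ge\Bigl(1-\frac{c_n}{d(z)}-2^{-n}\Bigr)m(T_n-z),\qquad z\in\Omega_{\rho_n}.
\end{equation}

The sequence $T_n$ converges to an operator $T+K$, where $K$ is approximable and has the stated norm. Fix $z$ with $d(z)>0$. For all large $n$ we have $z\in\Omega_{\rho_n}$, and the factor in \eqref{eq:product} is positive. The product of these factors converges to a positive number. Hence $m(T+K-z)>0$.
\end{proof}

\section{The West decomposition on spaces with the approximation property}

Copies of $\ell_\infty^n$ are always complemented, but a given subspace need not contain any. The following lemma finds them where a Riesz operator is small.

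\begin{lemma}\label{lem:james}
Suppose that $X$ contains $\ell_\infty^n$ uniformly and that $T\in\B(X)$ is a Riesz operator. For all $N\ge1$ and $\eps,\theta\in(0,1)$ there is $u:\ell_\infty^N\to X$ such that
\[
 (1-\theta)\|t\|\le\|ut\|\le(1+\theta)\|t\|\quad(t\in\ell_\infty^N),\qquad \|Tu\|\le\eps .
\]
\end{lemma}
\begin{proof}
Let $\widetilde X$ be an ultrapower of $X$ along a free ultrafilter on $\mathbb N$, and let $\widetilde T$ be the operator induced by $T$. By hypothesis there is an isomorphic embedding $w_0:c_0\to\widetilde X$. For $w:c_0\to\widetilde X$, let $a(w)$ be the limit of the norms of its restrictions to the tails $\overline{\operatorname{span}}\{e_i:i\ge n\}$. This seminorm vanishes on finite-rank operators.

Put $a_k=a(\widetilde T^kw_0)$, so that $a_0>0$. Let $P$ be the Riesz projection of $T$ for the spectral points of modulus at least $\eps/2$. It has finite rank, and hence
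\[
 a_k\le\|w_0\|\,\|T^k(I-P)\|,\qquad \limsup_ka_k^{1/k}<\eps/2 .
\]
So there is $k$ with $a_k>0$ and $a_{k+1}<(\eps/2)a_k$.

Put $\eta=\theta/4$. Restricting $\widetilde T^kw_0/a_k$ to a sufficiently remote tail, we get an operator $w$ with $\|w\|\le1+\eta$, $\|\widetilde Tw\|\le\eps/2$ and $a(w)=1$. Choose disjointly supported vectors $y_1,\dots,y_N$ in the unit ball of this tail with $\|wy_i\|\ge1-\eta$. Let $y=\sum_it_iy_i$, where $\max_i|t_i|=|t_l|=1$. Both $y$ and $2t_ly_l-y$ have norm at most one. Therefore
\[
 1+\eta\ge\|wy\|\ge2\|wy_l\|-\|w(2t_ly_l-y)\|\ge1-3\eta .
\]
Represent the vectors $wy_i$ by bounded sequences in $X$. Since $\ell_\infty^N$ is finite-dimensional, the convergence of norms along the ultrafilter is uniform on its unit sphere. A suitable coordinate of these sequences thus defines $u$.
\end{proof}

\begin{theorem}\label{th:west}
Assume that one of the following conditions holds:
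\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ contains $\ell_\infty^n$ uniformly;
\item $X^*$ contains $\ell_\infty^n$ uniformly;
\item $X$ is K-convex.
\end{enumerate}
Then there is a constant $C_X$ such that, for every Riesz operator $T\in\B(X)$ and every $\eps>0$, there is an approximable operator $K$ for which $T+K$ is quasinilpotent and
\[
 \|K\|\le C_X\,r(T)+\eps .
\]
In cases \textup{(i)} and \textup{(ii)} one may take $C_X=1$.
\end{theorem}
\begin{proof}
Here $\sigma_{\rm sf}(T)=\{0\}$ and $d(z)=|z|$. We show that every disc $D(0,\delta)$ has cost at most $C\delta$, where $C$ depends only on $X$. Fix $N$, a small $\eps'>0$, and $\theta\in(0,1/2)$.

In case (i), take $u$ from Lemma~\ref{lem:james}, with $\|Tu\|\le\eps'$. By the Hahn--Banach theorem, applied to each coordinate, $u^{-1}$ extends to an operator $v:X\to\ell_\infty^N$ with $\|v\|\le(1-\theta)^{-1}$.

In case (ii), apply Lemma~\ref{lem:james} to the Riesz operator $T^*$. The resulting map $\ell_\infty^N\to X^*$ is the adjoint of an operator $v:X\to\ell_1^N$. This operator satisfies $\|v\|\le1+\theta$ and $\|vT\|\le\eps'$, and it maps the unit ball of $X$ onto a set containing the open ball of radius $1-\theta$. Lifting the unit vectors of $\ell_1^N$, we obtain $u:\ell_1^N\to X$ with $vu=I$ and $\|u\|\le(1-2\theta)^{-1}$.

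In case (iii), (P2) and (P3) give $u:\ell_2^N\to X$ and $v:X\to\ell_2^N$ with $vu=I$, $\|u\|\le2$, $\|v\|\le C_0$ and $\|Tu\|\le\eps'$.

In each case (a) and (b) hold, and (c) holds with $c=\|u\|\|v\|\delta$. So we may take $C=2C_0$ in case (iii), and any $C>1$ in the other two. Apply Theorem~\ref{th:suff} with $c_n=C\rho_n$, where $\rho_1$ is slightly larger than $r(T)$ and $\sum_{n\ge2}\rho_n$ is small. We obtain $K$ with the required norm and $s(T+K)=\emptyset$. For $z\ne0$ the operator $T+K-z$ is Weyl and is injective or surjective, so it is invertible.
\end{proof}

Apart from the norm estimate, case (iii) is Zhong's theorem \cite{Zhong1}. The three cases together give the following two corollaries.

\begin{corollary}
Every Riesz operator on a Banach lattice, on a $C^*$-algebra or on the predual of a von Neumann algebra is the sum of a compact operator and a quasinilpotent operator. This applies in particular to $C[0,1]$, $L_1[0,1]$, $\ell_\infty$ and $\B(\ell_2)$.
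\end{corollary}
\begin{proof}
An infinite-dimensional $C^*$-algebra contains $c_0$, so it satisfies (i), and a predual of it satisfies (ii). A Banach lattice which satisfies neither (i) nor (ii) is $p$-convex and $q$-concave for some $1<p\le q<\infty$. It is then uniformly convexifiable \cite[Section~1.f]{LT}, hence K-convex.
\end{proof}

The cotype--cotype theorem \cite{OpenAI} states that a nonzero real Banach space with the approximation property is K-convex if and only if both the space and its dual have finite cotype.

\begin{corollary}\label{cor:AP}
If $X$ has the approximation property, then every Riesz operator on $X$ is the sum of a compact operator and a quasinilpotent operator.
\end{corollary}
\begin{proof}
Suppose that neither (i) nor (ii) of Theorem~\ref{th:west} holds. By the Maurey--Pisier theorem \cite[Chapter~14]{DJT}, $X$ and $X^*$ have finite cotype. The underlying real space of $X$ has the approximation property, and cotype and K-convexity do not depend on the scalar field. Hence $X$ is K-convex, and (iii) holds.
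\end{proof}

\section{The theorems of Stampfli and Apostol on K-convex spaces}

For a general operator, many discs must be used simultaneously. Treating them separately leads to a bound of the order of $\sum_i\delta_i$, which need not be small even when $\sigma_{\rm sf}(T)$ is a circle. The next proposition replaces it by $(\sum_i\delta_i^2)^{1/2}$.

\begin{proposition}\label{prop:joint}
Let $X$ be K-convex, with constant $C_0$ in \textup{(P3)}. Let $Y_1,\dots,Y_k$ be infinite-dimensional subspaces of $X$, and let $w_1,\dots,w_k$ be positive numbers with sum $1$. For all $N\ge1$ and $\eps>0$ there are $u_i:\ell_2^N\to Y_i$ and $v_i:X\to\ell_2^N$ which satisfy \textup{(a)} and
\begin{equation}\label{eq:joint}
 \Bigl\|\sum_iu_ix_i\Bigr\|\le4\Bigl(\sum_i|x_i|^2\Bigr)^{1/2},\qquad
 \Bigl(\sum_iw_i|v_ix|^2\Bigr)^{1/2}\le2C_0\|x\|
\end{equation}
for all $x_i\in\ell_2^N$ and $x\in X$.
\end{proposition}
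\begin{proof}
We use three integers $h\ll L\ll n$. The integer $h$ depends only on $k,N,\eps,C_0$ and the $w_i$, and is specified in Step~4. Then $L$ is specified in Step~2, and $n$ in Step~1.

\step{1}{We find Euclidean subspaces of the $Y_i$ whose sum is unconditional.}
By Dvoretzky's theorem there are $b_i:\ell_2^n\to Y_i$ with $|x|\le\|b_ix\|\le2|x|$. Let $G_1,\dots,G_k$ be independent $n\times L$ matrices with independent centered complex Gaussian entries of variance $1/n$. Put
\[
 F(s)=\mathbb E\Bigl\|\sum_is_ib_iG_ie_1\Bigr\|,\qquad s\in\mathbb R^k .
\]
This is a $1$-unconditional norm, and $\frac12\le F(e_i)\le2$.

For fixed $x_i\in\ell_2^L$, the variable $\|\sum_ib_iG_ix_i\|$ has mean $F(|x_1|,\dots,|x_k|)$, which is at least $\frac12\max_i|x_i|$. By the Gaussian Poincar\'e inequality, its variance is at most $4\sum_i|x_i|^2/n$. Apply Chebyshev's inequality on a fine net of the unit sphere of the norm $(x_i)\mapsto F(|x_1|,\dots,|x_k|)$. The size of such a net depends only on $kL$. For $n$ large, we thus find operators $a_i=b_iG_i:\ell_2^L\to Y_i$ with
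\begin{equation}\label{eq:F}
 \tfrac12F(|x_1|,\dots,|x_k|)\le\Bigl\|\sum_ia_ix_i\Bigr\|\le2F(|x_1|,\dots,|x_k|)
\end{equation}
for all $x_i\in\ell_2^L$.

\step{2}{We apply \textup{(P3)} to finitely many combinations of the $a_i$.}
Let $s\in\mathbb R_+^k$ and $F(s)=1$, so that $s_i\le2$. Round each coordinate down to a multiple of $1/(4k)$. The resulting vector has $F$-norm at least $\frac12$. Normalizing it, we get $s'$ with $F(s')=1$ and $0\le s'\le2s$ coordinatewise. The set $\mathcal S$ of all vectors $s'$ so obtained has at most $(8k+1)^k$ elements and contains each $e_i/F(e_i)$.

For $s\in\mathcal S$, the operator $a^s=\sum_is_ia_i$ satisfies $\frac12|x|\le\|a^sx\|\le2|x|$. Apply (P3) once for each $s\in\mathcal S$, passing each time to a smaller subspace of $\ell_2^L$ whose image under $a^s$ is $C_0$-complemented in $X$. If $L$ is large enough, we end with a subspace $H\subseteq\ell_2^L$ of dimension $h$ and operators $V_s:X\to H$ such that
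\[
 \|V_s\|\le2C_0,\qquad V_sa^sx=x\quad(x\in H,\ s\in\mathcal S).
\]
Put $B_{s,i}=V_sa_i|_H$ and $f_i(s)=h^{-1}\tr B_{s,i}$. Then
\begin{equation}\label{eq:trace}
 |f_i(s)|\le\|B_{s,i}\|\le8C_0,\qquad \sum_is_if_i(s)=1 .
\end{equation}

\step{3}{We rescale the $a_i$.}
For a probability measure $\tau$ on $\mathcal S$, put $y_i=\sum_s\tau_s|f_i(s)|^2$. Choose $\tau$ so as to maximize $\prod_iy_i^{w_i}$. The maximum is positive, because $f_i(e_i/F(e_i))\ne0$ by \eqref{eq:trace}. Put $t_i=(w_i/y_i)^{1/2}$. Differentiating $\sum_iw_i\log y_i$ along the segment from $\tau$ to a point mass, we obtain
\[
 \sum_it_i^2|f_i(s)|^2\le1,\qquad s\in\mathcal S .
\]
Let $0\ne\alpha\in\mathbb R_+^k$ and write $t\alpha=(t_i\alpha_i)$. Choose $s\in\mathcal S$ with $s\le2t\alpha/F(t\alpha)$. By \eqref{eq:trace} and the Cauchy--Schwarz inequality,
\[
 1\le\frac{2}{F(t\alpha)}\sum_i\alpha_it_i|f_i(s)|\le\frac{2|\alpha|}{F(t\alpha)} .
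\]
Thus $F(t\alpha)\le2|\alpha|$. In particular, $t_i\le4$.

\step{4}{We define $u_i$ and $v_i$.}
Let $W:\ell_2^{kN}\to H$ be a uniformly distributed random isometry. For $B\in\B(H)$, each entry of $W^*BW-(h^{-1}\tr B)I$ has second moment at most $\|B\|^2/(h-1)$. The number of the operators $B_{s,i}$ and their norms are bounded independently of $h$. Given $\eta>0$, we may therefore take $h$ so large that, for some $W$,
\[
 \|W^*B_{s,i}W-f_i(s)I\|\le\eta\qquad(s\in\mathcal S,\ 1\le i\le k).
\]
We do this for $\eta=\eps\min_iw_i/(128C_0)$. Write $W=(W_1,\dots,W_k)$, where the $W_i:\ell_2^N\to H$ are isometries with orthogonal ranges, and set
\[
 u_i=t_ia_iW_i,\qquad v_i=\frac{t_i}{w_i}\sum_{s\in\mathcal S}\tau_s\overline{f_i(s)}\,W_i^*V_s .
\]
The operator $W_i^*B_{s,j}W_j$ is within $\eta$ of $f_i(s)I$ if $i=j$, and within $\eta$ of $0$ otherwise. Since $t_i^2y_i=w_i$ and $t_it_j|f_i(s)|\le128C_0$, condition (a) follows.

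The first inequality in \eqref{eq:joint} follows from \eqref{eq:F} and Step~3. For the second, the Cauchy--Schwarz inequality gives
\[
 w_i|v_ix|^2\le\frac{t_i^2y_i}{w_i}\sum_s\tau_s|W_i^*V_sx|^2=\sum_s\tau_s|W_i^*V_sx|^2 .
\]
The sum of the right sides over $i$ is at most $\sum_s\tau_s|V_sx|^2\le4C_0^2\|x\|^2$.
\end{proof}

\begin{theorem}\label{th:apostol}
Let $X$ be K-convex and $T\in\B(X)$. There is an approximable operator $K$ such that $T+K-z$ is bounded below or surjective for every $z\notin\sigma_{\rm sf}(T)$. In particular, $T+K-z$ is semi-regular at all these points, and
\[
 \sigma(T+K)=\sigma_{\rm w}(T).
\]
\end{theorem}
\begin{proof}
Consider discs $D(\mu_i,\delta_i)$, $1\le i\le k$, with $\mu_i\in\sigma_{\rm sf}(T)$. By (P2), there are infinite-dimensional subspaces $Y_i$ on which $T-\mu_i$ is as small as we please. Apply Proposition~\ref{prop:joint} with $w_i=\delta_i^2/\sum_j\delta_j^2$. By \eqref{eq:joint}, the norms of $u_i$ and $v_i$ are bounded independently of $N$ and $\eps$. If $\|A_i\|\le\delta_i$, then
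\[
 \Bigl\|\sum_iu_iA_iv_ix\Bigr\|\le4\Bigl(\sum_i\delta_i^2|v_ix|^2\Bigr)^{1/2}\le8C_0\Bigl(\sum_i\delta_i^2\Bigr)^{1/2}\|x\| .
\]
So the family has cost at most $8C_0(\sum_i\delta_i^2)^{1/2}$.

Let $A(\rho)$ be the area of $\{z:0<d(z)<2\rho\}$. These sets are bounded and decrease to the empty set as $\rho\to0$. Hence $A(\rho)\to0$, even when $\sigma_{\rm sf}(T)$ has positive area.

Let $\Lambda$ be a finite subset of $\{0<d<\rho\}$. Go through its points in order of decreasing $d$, and keep $z$ if $D(z,d(z)/2)$ is disjoint from the corresponding discs of the points already kept. Denote the kept points by $z_i$. Every $z\in\Lambda$ satisfies $|z-z_i|<d(z_i)$ for some $i$. Let $\mu_i\in\sigma_{\rm sf}(T)$ be nearest to $z_i$, and put $\delta_i=2d(z_i)$. Then the discs $D(\mu_i,\delta_i)$ cover $\Lambda$. The disjoint discs $D(z_i,\delta_i/4)$ lie in $\{0<d<2\rho\}$, so that
\[
 \sum_i\delta_i^2\le\frac{16}{\pi}A(\rho).
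\]
Thus $\Lambda$ is covered by a family of cost at most $32C_0A(\rho)^{1/2}$.

Choose $\rho_1$ so large that $\Omega_{\rho_1}$ misses $\sigma(T)$, and let $\rho_n$ decrease to $0$ so fast that $\sum_nA(\rho_n)^{1/2}<\infty$. Theorem~\ref{th:suff} gives an approximable $K$ with $s(T+K)=\emptyset$. An operator which is bounded below or surjective is semi-regular, and if it is also Weyl, it is invertible. Hence $\sigma(T+K)\subseteq\sigma_{\rm w}(T)$. The opposite inclusion holds for every compact $K$.
\end{proof}

\section{Compact perturbations of pseudo-B-Fredholm and pseudo-B-Weyl operators}

Theorem~4.1 and Corollary~4.2 of \cite{AC} describe these two classes through the analytic core and the quasinilpotent part. Up to a compact perturbation, they have a purely spectral description. The symbol $\acc$ stands for the set of accumulation points.

\begin{theorem}\label{th:pBF}
Suppose that $X$ has the approximation property or is K-convex, and let $T\in\B(X)$.
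\begin{enumerate}[label=\textup{(\roman*)}]
\item Some compact perturbation of $T$ is pseudo-B-Fredholm if and only if $0\notin\acc\sigma_{\rm e}(T)$.
\item Some compact perturbation of $T$ is pseudo-B-Weyl if and only if $0\notin\acc\sigma_{\rm w}(T)$. In that case, the perturbed operator can be chosen to be the direct sum of an invertible operator and a quasinilpotent operator.
\end{enumerate}
\end{theorem}
\begin{proof}
If $T+K=S\oplus Q$ with $K$ compact, $S$ Fredholm and $Q$ quasinilpotent, then for small $z\ne0$ the operator $T-z$ is Fredholm and has the index of $S$. This proves both necessity assertions.

Suppose that $0\notin\acc\sigma_{\rm e}(T)$. If $T$ is Fredholm, (i) is immediate. Otherwise $0$ is isolated in $\sigma_{\rm e}(T)$. Let $e$ be the corresponding spectral idempotent of the class of $T$ in the Calkin algebra, and let $A\in\B(X)$ represent $e$. Since $\sigma_{\rm e}(A)\subseteq\{0,1\}$, the spectrum of $A$ is countable. So some circle centered at $1$, of radius less than $1$, avoids it. The associated Riesz projection $P$ of $A$ also represents $e$.

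It follows that $T$ differs by a compact operator from
\[
 S\oplus R,\qquad S=(I-P)T|_{\Ker(P)},\qquad R=PT|_{\Ran(P)}.
\]
By the choice of $e$, the operator $S$ is Fredholm and $R$ is a Riesz operator. The complemented subspace $\Ran(P)$ inherits the hypothesis on $X$. By Corollary~\ref{cor:AP} or Theorem~\ref{th:west}, a compact perturbation of $R$ is quasinilpotent. This proves (i).

If $0\notin\acc\sigma_{\rm w}(T)$, then (i) applies, and the first paragraph shows that the Fredholm summand has index zero. A further finite-rank perturbation makes it invertible.
\end{proof}

\begin{remark}
There are spaces which satisfy none of the conditions of Theorem~\ref{th:west}; the first were constructed by Pisier \cite{Pisier83}. They fail the approximation property, and we make no claim about them. We also do not decide whether Theorem~\ref{th:apostol} holds on every space with the approximation property.
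\end{remark}

\end{document}
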